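\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\con}{con}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\sem}{\mathsf{sem}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Hereditarily decidable identity problem]{Varieties of semigroups and monoids whose identity problem is hereditarily decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the finitely based varieties of semigroups and of monoids in which the finite members of every finitely based subvariety have a decidable equational theory. They are exactly the varieties for which some Zimin word is not an isoterm. If a variety is non-periodic or has only locally finite groups, the same criterion determines whether all its finitely based subvarieties have decidable equational theories. We also show that Lyapin's problem on systems of identical inequalities has no algorithmic solution.
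\end{abstract}

\subjclass[2020]{20M07, 20M05, 03D35}

\maketitle

\section{Background and overview}
\label{Sec: introduction}

The \textit{identity problem} for a class of algebras asks whether a given identity holds in this class.

In 1968, Murski\u{\i}~\cite{Murskii-68} found a finitely based semigroup variety with undecidable identity problem. In 1992, Albert, Baldinger and Rhodes~\cite{ABR-92} obtained the same conclusion for the class of finite members of a finitely based variety. Later Popov~\cite{Popov-01} built infinite chains of finitely based varieties along which decidability and undecidability alternate. So decidability passes neither to subvarieties nor to larger varieties, and the classification problem takes the following form. \textit{Which finitely based varieties contain no finitely based subvariety with undecidable identity problem?} The question has two versions, one for all members of the subvarieties and one for their finite members.

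For the word problem, the non-periodic finitely based varieties with decidable problem were described by Mark Sapir; see~\cite{Kharlampovich-Sapir-95,Sapir-15}. For the identity problem, his Burnside-type theorems~\cite{Sapir-87,Sapir-91} yield a sufficient condition: some Zimin word is not an isoterm for the variety. (The version for all members also needs a restriction on groups.) In the opposite direction, we know only of individual examples such as those above. They say nothing about a variety that contains none of them.

We prove that the sufficient condition is also necessary, both for semigroups and for monoids. This solves the version for finite members completely. It solves the other version for all non-periodic varieties and all varieties whose groups are locally finite, in particular for all aperiodic ones.

Two obstacles have to be overcome. First, all we know about the ambient variety is that Zimin words are its isoterms. A computation must therefore run through words that resemble Zimin words at every scale, and we cannot simply write a tape letter by letter. Second, an identity, unlike a defining relation, acts under all substitutions. For monoids these include the substitutions that erase letters. We meet the first obstacle by storing a stack as a composition of substitutions. We meet the second by applying these substitutions to a rigid word whose shape records the state of the machine.

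Section~\ref{Sec: main result} contains the statements, and Section~\ref{Sec: preliminaries} collects the known facts that we use. In Section~\ref{Sec: tame}, we introduce a class of isoterms. The encoding of stacks is studied in Section~\ref{Sec: stacks} and that of configurations in Section~\ref{Sec: configurations}. The proofs are completed in Section~\ref{Sec: proof}.

\section{The main result}
\label{Sec: main result}

Fix a countably infinite alphabet $\mathfrak X$. Words are elements of the free monoid $\mathfrak X^\ast$ and are printed in bold, and $1$ is the empty word. The \textit{Zimin words}~\cite{Zimin-82} are defined by
\[
\mathbf z_0:=1,\qquad \mathbf z_{m+1}:=\mathbf z_m\,x_{m+1}\,\mathbf z_m .
\]
A \textit{variety} means either a variety of semigroups or a variety of monoids. In the semigroup case, only non-empty words are admitted in identities. A word $\mathbf w$ is an \textit{isoterm} for a variety $\mathbf V$ if $\mathbf V$ satisfies $\mathbf w\approx\mathbf w'$ only when $\mathbf w'=\mathbf w$. We write $\mathbf V_\fin$ for the class of finite members of $\mathbf V$, and $\mathbf V\Sigma$ for the subvariety given within $\mathbf V$ by a set $\Sigma$ of identities.

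\begin{theorem}
\label{T: main}
For a finitely based variety $\mathbf V$ of semigroups or of monoids, the following are equivalent:
\begin{itemize}
\item[\textup{(a)}] $\mathbf W_\fin$ has decidable identity problem for every finitely based subvariety $\mathbf W$ of $\mathbf V$;
\item[\textup{(b)}] some Zimin word is not an isoterm for $\mathbf V$.
\end{itemize}
If $\mathbf V$ is non-periodic or all groups in $\mathbf V$ are locally finite, then these conditions are also equivalent to each of the following:
\begin{itemize}
\item[\textup{(c)}] every finitely based subvariety of $\mathbf V$ has decidable identity problem;
\item[\textup{(d)}] it is decidable whether $\mathbf V\Sigma=\mathbf V\Sigma'$ for given finite sets $\Sigma$ and $\Sigma'$ of identities;
\item[\textup{(e)}] every subvariety of $\mathbf V$ is generated by its finite members.
\end{itemize}
\end{theorem}

Condition~(b) can be checked effectively from a finite basis of $\mathbf V$; see Subsection~\ref{Subsec: Burnside}. The theorem does not decide~(c) and~(d) for periodic varieties that satisfy~(b) and contain a group that is not locally finite. That case includes the corresponding question for varieties of periodic groups, which we do not address.

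The new part of Theorem~\ref{T: main} is the necessity of~(b). We prove it in a stronger form.

\begin{theorem}
\label{T: uniform}
For each $n\ge2$, there is a finite set $\Sigma$ of identities with the following property. Let $\mathbf V$ be a variety of semigroups or of monoids defined by identities in at most $n$ letters, and suppose that all Zimin words are isoterms for $\mathbf V$. Then every class $\mathbf K$ with $(\mathbf V\Sigma)_\fin\subseteq\mathbf K\subseteq\mathbf V\Sigma$ has undecidable identity problem, even for identities over a fixed finite alphabet.
\end{theorem}

Zimin words are square-free. Hence Theorem~\ref{T: uniform} applies, for example, to the semigroup variety given by $x^2\approx0$, and to the monoid variety given by $x^2\approx x^3$ and $x^2y\approx yx^2$.

A finite semigroup is \textit{inherently non-finitely based} if it lies in no locally finite finitely based variety.

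\begin{corollary}
\label{C: INFB}
A finite semigroup is inherently non-finitely based if and only if every finitely based variety containing it has a finitely based subvariety with undecidable identity problem.
\end{corollary}

The last statement concerns ordered semigroups, whose varieties are defined by \textit{identical inequalities} $\mathbf u\le\mathbf v$. Lyapin asked under what conditions a system of identical inequalities is equivalent to a system of identities~\cite[Problem~2.7]{Lyapin-notebook}. As reported there, the answer is known for a single inequality. For finite systems, no effective criterion exists.

\begin{corollary}
\label{C: Lyapin}
It is undecidable whether a finite system of identical inequalities is equivalent, in the class of ordered semigroups, to a system of identities.
\end{corollary}

\section{Preliminaries}
\label{Sec: preliminaries}

\subsection{Deduction}

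The set of letters of a word $\mathbf w$ is denoted by $\con(\mathbf w)$, its length by $|\mathbf w|$, and its mirror image by $\widetilde{\mathbf w}$. A \textit{substitution} is an endomorphism of $\mathfrak X^\ast$. It may erase letters, and we specify it only on the letters that matter. Substitutions are composed from right to left.

Let $\Sigma$ be a set of identities. A \textit{$\Sigma$-step} replaces a word $\mathbf a\phi(\mathbf u)\mathbf b$ with $\mathbf a\phi(\mathbf v)\mathbf b$, where $\phi$ is a substitution and $\mathbf u\approx\mathbf v$ or $\mathbf v\approx\mathbf u$ belongs to $\Sigma$. In the semigroup case, $\phi$ must be non-erasing.

\begin{proposition}[Birkhoff; see {\cite[Theorem~1.4.6]{Almeida-94}}]
\label{P: deduction}
The variety defined by $\Sigma$ satisfies $\mathbf w\approx\mathbf w'$ if and only if finitely many $\Sigma$-steps lead from $\mathbf w$ to $\mathbf w'$.\qed
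\end{proposition}

An identity is \textit{balanced} if each letter occurs equally often on its two sides. A variety is non-periodic if and only if all its identities are balanced.

\subsection{Rees quotients}

The \textit{$\mathbf V$-class} of a word $\mathbf u$ consists of the words $\mathbf v$ such that $\mathbf V$ satisfies $\mathbf u\approx\mathbf v$. The next lemma uses Olga Sapir's extension~\cite{OSapir-21} of the Rees quotient construction in~\cite{Perkins-69} from words to congruence classes.

\begin{lemma}
\label{L: Rees}
If the $\mathbf V$-class of $\mathbf u$ is finite and does not contain $\mathbf v$, then $\mathbf u\approx\mathbf v$ fails in a finite member of $\mathbf V$.
\end{lemma}

\begin{proof}
The $\mathbf V$-classes form the free object of $\mathbf V$ over $\mathfrak X$. A class that divides the class of $\mathbf u$ consists of factors of words in the class of $\mathbf u$. So there are finitely many such divisors. The other classes form an ideal. The Rees quotient over this ideal is finite, lies in $\mathbf V$, and separates $\mathbf u$ from $\mathbf v$.
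\end{proof}

\subsection{Burnside-type theorems}
\label{Subsec: Burnside}

Parts~(i) and~(ii) below are from~\cite{Sapir-87}. Part~(iii) is from~\cite{Sapir-91} and relies on Zelmanov's solution of the restricted Burnside problem. See also~\cite[Section~3.3]{Kharlampovich-Sapir-95}. None of this is used in the proof of Theorem~\ref{T: uniform}.

\begin{proposition}[M.~Sapir]
\label{P: Sapir}
Let $\mathbf V$ be a semigroup variety defined by finitely many identities in at most $n$ letters, and suppose that some Zimin word is not an isoterm for $\mathbf V$.
\begin{itemize}
\item[\textup{(i)}] The word $\mathbf z_{n+1}$ is not an isoterm for $\mathbf V$.
\item[\textup{(ii)}] If $\mathbf V$ is non-periodic, then all periodic semigroups in $\mathbf V$ are locally finite. If $\mathbf V$ is periodic and all groups in $\mathbf V$ are locally finite, then $\mathbf V$ is locally finite.
\item[\textup{(iii)}] If $\mathbf V$ is periodic, then the orders of its finite $k$-generated members are bounded by a recursive function of $k$.\qed
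\end{itemize}
\end{proposition}

These facts transfer to monoids as follows. Let $\mathbf V$ be a monoid variety with a finite basis. Let $\mathbf V_\sem$ be the semigroup variety defined by all identities $z\mathbf u'\approx z\mathbf v'$, where $z$ is a new letter and $\mathbf u'\approx\mathbf v'$ arises from an identity of the basis by erasing a (possibly empty) set of letters. A monoid lies in $\mathbf V$ if and only if, as a semigroup, it lies in $\mathbf V_\sem$. Also, $\mathbf V$ is periodic if and only if $\mathbf V_\sem$ is.

Further, $\mathbf V$ satisfies~(b) if and only if $\mathbf V_\sem$ does. Indeed, the identities of $\mathbf V_\sem$ hold in $\mathbf V$. Conversely, suppose that $\mathbf z_m=\mathbf a\phi(\mathbf u)\mathbf b$ and $\phi(\mathbf u)\ne\phi(\mathbf v)$ for an identity $\mathbf u\approx\mathbf v$ of the basis. Erase the letters that $\phi$ erases. The resulting identity $z\mathbf u'\approx z\mathbf v'$ changes $\mathbf z_{m+1}$ when $z$ is sent to $\mathbf z_mx_{m+1}\mathbf a$.

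For a semigroup variety, we put $\mathbf V_\sem:=\mathbf V$. Propositions~\ref{P: deduction} and~\ref{P: Sapir}(i) now show that~(b) is decidable in both cases.

\subsection{Stack machines}

A \textit{string} is a finite sequence of the symbols $\mathtt0$ and $\mathtt1$. The empty string is $\varnothing$, and triples of strings are concatenated componentwise. A \textit{stack machine} has a finite set $Q$ of states. Its \textit{configurations} are the pairs $(q,\sigma)$, where $q\in Q$ and $\sigma$ is a triple of strings. It has finitely many \textit{instructions}
\[
(p,\alpha)\to(q,\beta),
\]
where both sides are configurations. For every triple $\sigma$, this instruction takes $(p,\sigma\alpha)$ to its \textit{successor} $(q,\sigma\beta)$. The \textit{component} of a configuration is its class under the equivalence generated by the successor relation.

The following lemma is a standard use of Minsky machines and inseparable sets. In semigroup theory this method goes back to Gurevich~\cite{Gurevich-66}.

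\begin{lemma}
\label{L: machine}
There are disjoint recursively inseparable sets $K_+,K_-\subseteq\mathbb N$, a stack machine, a configuration $c_+$ with state $q_+$, and a computable sequence of configurations $c_k$ such that:
\begin{itemize}
\item[\textup{(i)}] if $k\in K_+$, then the component of $c_k$ contains $c_+$;
\item[\textup{(ii)}] if $k\in K_-$, then the component of $c_k$ is finite and contains no configuration with state $q_+$.
\end{itemize}
\end{lemma}

\begin{proof}
Take disjoint recursively enumerable sets $K_+$ and $K_-$ that are recursively inseparable. By Minsky's theorem~\cite{Minsky-61}, there is a deterministic two-counter machine which, started in a state $q_0$ with counters $2^k$ and $0$, reaches a halting state $q_+$ if $k\in K_+$ and another halting state $q_-$ if $k\in K_-$.

Store the counters in the first two strings, writing the value $m$ as $\mathtt1\mathtt0^m$. An increment appends $\mathtt0$. A conditional decrement becomes two instructions: one removes a final $\mathtt0$, and the other replaces a final $\mathtt1$ with $\mathtt1$. Let each of these instructions also append $\mathtt0$ to the third string. Finally, add three instructions that keep the state $q_+$ and remove a final $\mathtt0$ from one of the strings. Put
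\[
c_k:=\bigl(q_0,(\mathtt1\mathtt0^{2^k},\mathtt1,\varnothing)\bigr),\qquad c_+:=\bigl(q_+,(\mathtt1,\mathtt1,\varnothing)\bigr).
\]
Then~(i) is clear.

Let $k\in K_-$, and let $c$ be the configuration with state $q_-$ reached from $c_k$. Let $C$ be the set of configurations from which $c$ is reachable. No member of $C$ has state $q_+$, so each has at most one successor, and $c$ has none. Thus $C$ is closed under successors and predecessors, and it is the component of $c_k$. Every move inside $C$ lengthens the third string, so the paths to $c$ have bounded length. Each configuration has finitely many predecessors. Hence $C$ is finite.
\end{proof}

\section{Tame words}
\label{Sec: tame}

A substitution $\theta$ is \textit{free} on a set $Y$ of letters if it induces an injective homomorphism from the free group over $Y$ to the free group over $\mathfrak X$. A word $\mathbf w$ is \textit{Zimin-like} if some substitution that is free on $\con(\mathbf w)$ maps $\mathbf w$ to a factor of a Zimin word. This property is preserved by taking factors and by renaming letters. It is also preserved by taking mirror images, because Zimin words are palindromes.

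Part~(ii) of the next lemma reverses a special case of the reduction used in~\cite{BEM-79,Zimin-82} to characterize unavoidable words.

\begin{lemma}
\label{L: Zimin-like}
\quad
\begin{itemize}
\item[\textup{(i)}] Suppose that $\theta$ is free on $Y:=\con(\mathbf w_0\cdots\mathbf w_k)$ and maps each $\mathbf w_i$ to a factor of a Zimin word. If $t_1,\dots,t_k$ are distinct letters outside $Y$, then $\mathbf w_0t_1\mathbf w_1\cdots t_k\mathbf w_k$ is Zimin-like.
\item[\textup{(ii)}] Let $\mathbf w$ be Zimin-like, $C\subseteq\con(\mathbf w)$ and $e\notin\con(\mathbf w)$. Insert $e$ immediately after every occurrence in $\mathbf w$ of a letter from $C$. Then the resulting word is Zimin-like. The same holds with ``before'' in place of ``after''.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $m$ so that all $\theta(\mathbf w_i)$ are factors of $\mathbf z_m$, and write $\mathbf z_m=\mathbf a\theta(\mathbf w_0)\mathbf b=\mathbf a'\theta(\mathbf w_1)\mathbf b'$. Put $\theta(t_1):=\mathbf bx_{m+1}\mathbf a'$. Then $\theta(\mathbf w_0t_1\mathbf w_1)$ is a factor of $\mathbf z_{m+1}$. The words $x_1,\dots,x_m,\theta(t_1)$ form a basis of a free group, and $\theta(Y)$ involves only $x_1,\dots,x_m$. So $\theta$ is free on $Y\cup\{t_1\}$. Now use induction on $k$.

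(ii) Let $\theta$ witness that $\mathbf w$ is Zimin-like. The substitution $\zeta(x_i):=x_{i+1}x_1$ satisfies $x_1\zeta(\mathbf z_m)=\mathbf z_{m+1}$. Put
\[
\theta'(e):=x_1,\qquad
\theta'(y):=\begin{cases}\zeta\theta(y)\,x_1^{-1}&\text{if }y\in C,\\ \zeta\theta(y)&\text{if }y\in\con(\mathbf w)\setminus C.\end{cases}
\]
These are words, since $\zeta\theta(y)$ ends with $x_1$. The substitution $\theta'$ maps the new word to $\zeta\theta(\mathbf w)$, a factor of a Zimin word. The words $x_1,\zeta(x_1),\zeta(x_2),\dots$ form a basis of a free group. Hence so does $x_1$ together with the words $\zeta\theta(y)$, and therefore $\theta'$ is free. The other claim is symmetric.
\end{proof}

From now on, an integer $n\ge2$ is fixed. A word $\mathbf w$ is \textit{tame} if the following holds. Whenever $|\con(\mathbf u)|\le n$ and $\phi(\mathbf u)$ is a factor of $\mathbf w$, there are a substitution $\psi$ and a letter-to-letter substitution $\chi$ such that
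\begin{equation}
\label{tame}
\psi(\mathbf u)\text{ is Zimin-like}\quad\text{and}\quad\chi\psi(x)=\phi(x)\text{ for all }x\in\con(\mathbf u).
\end{equation}
Here $\phi$ is allowed to erase letters. The mirror image of a tame word is tame.

\begin{lemma}
\label{L: tame is isoterm}
Let $\mathbf V$ be a variety defined by identities in at most $n$ letters for which all Zimin words are isoterms. Then every non-empty tame word is an isoterm for $\mathbf V$.
\end{lemma}

\begin{proof}
Let $\mathbf u\approx\mathbf v$ or $\mathbf v\approx\mathbf u$ be a defining identity, and let $\phi(\mathbf u)$ be a factor of a tame word, where $\phi$ is non-erasing in the semigroup case. By Proposition~\ref{P: deduction}, it suffices to prove that $\phi(\mathbf u)=\phi(\mathbf v)$.

Take $\psi$ and $\chi$ as in~\eqref{tame}, and let $\theta$ witness that $\psi(\mathbf u)$ is Zimin-like. Let $\eta$ agree with $\theta\psi$ on $\con(\mathbf u)$ and send every other letter to a letter that does not occur in $\theta\psi(\mathbf u)$. If $\phi$ is non-erasing, then so is $\eta$. The word $\eta(\mathbf u)$ is a factor of a Zimin word and hence an isoterm, so $\eta(\mathbf u)=\eta(\mathbf v)$. This gives $\con(\mathbf v)\subseteq\con(\mathbf u)$. Since $\theta$ is free, it also gives $\psi(\mathbf u)=\psi(\mathbf v)$. It remains to apply $\chi$.
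\end{proof}

\section{Substitutions encoding strings}
\label{Sec: stacks}

\subsection{Definition}

We modify the substitution used by Mark Sapir in~\cite{Sapir-87} by removing one letter from each of its blocks. The purpose of the change is Lemma~\ref{L: nonsingular}.

Put $r:=8n+4\ge20$ and $\ell:=r-1$. Let
\[
A:=\{a_{g,j}\mid g\in\mathbb Z_r,\ 1\le j\le r\}\subset\mathfrak X,
\]
and call $j$ the \textit{column} of $a_{g,j}$. For $g,h\in\mathbb Z_r$, consider the word
\[
\mathbf a(g,h):=a_{g,1}\,a_{h,2}\,a_{g,3}\,a_{h,4}\cdots a_{g,r-1}\,a_{h,r}.
\]
Let $[g,h]$ be the letter of this word whose column is congruent to $h-g$ modulo $r$. Then $a_{g,j}=[g,g+j]$ for odd $j$, and $a_{h,j}=[h-j,h]$ for even $j$. So $(g,h)\mapsto[g,h]$ is a bijection from $\mathbb Z_r^2$ onto $A$.

Let $\gamma_{\mathtt0}([g,h])$ be the word $\mathbf a(g,h)$ with the letter $[g,h]$ removed. We call these words \textit{blocks}. For $a\in A$, let $\gamma_{\mathtt1}(a)$ be the mirror image of $\gamma_{\mathtt0}(a)$. Both substitutions fix the letters outside $A$. Blocks have length $\ell$ and the following two properties.
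\begin{itemize}
\item[(B1)] In a product of blocks, the column decreases exactly at the boundaries between blocks.
\item[(B2)] Three consecutive letters of a block $\gamma_{\mathtt0}(a)$ determine $a$, and hence also their position in the block.
\end{itemize}
Property~(B2) holds because these three letters include one from an odd column and one from an even column.

For a string $\sigma=\delta_1\cdots\delta_m$, put $\gamma_\sigma:=\gamma_{\delta_1}\cdots\gamma_{\delta_m}$, and let $\gamma_\varnothing$ be the identity. The words $\gamma_\sigma(a)$, $a\in A$, are pairwise distinct and have length $\ell^m$.

\subsection{Reading the last symbol}

\begin{lemma}
\label{L: nonsingular}
Let $\lambda\colon A^\ast\to(\mathbb Q,+)$ be a homomorphism that vanishes on all blocks. Then $\lambda=0$. In particular, every letter of $A$ occurs in some block.
\end{lemma}

\begin{proof}
Put $G(g):=\sum_{j\text{ odd}}\lambda(a_{g,j})$, $H(h):=\sum_{j\text{ even}}\lambda(a_{h,j})$ and $d:=r/2$. The hypothesis says that $\lambda([g,h])=G(g)+H(h)$. Sum this equality over the letters that define $G(g)$, and then over those that define $H(h)$. We obtain
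\[
(1-d)G(g)=\sum_{h:\ h-g\text{ odd}}H(h),\qquad (1-d)H(h)=\sum_{g:\ h-g\text{ even}}G(g).
\]
So $G$ and $H$ depend only on the parity of the argument. The equalities become $(1-d)G(g)=dH(g+1)$ and $(1-d)H(h)=dG(h)$. Thus $(1-d)^4G(g)=d^4G(g)$. Hence $G=0$, $H=0$ and $\lambda=0$. For the last claim, let $\lambda$ count the occurrences of a single letter.
\end{proof}

\begin{lemma}
\label{L: pop}
Let $\alpha$ and $\tau$ be strings and $\phi$ a substitution such that $\phi\gamma_\alpha=\gamma_\tau$ on $A$. Then $\tau=\sigma\alpha$ for some string $\sigma$, and $\phi=\gamma_\sigma$ on $A$.
\end{lemma}

\begin{proof}
By induction, we may assume that $\alpha$ is a single symbol. Let $m$ be the length of $\tau$. The homomorphism given by $\lambda(a):=|\phi(a)|-\ell^{m-1}$ vanishes on all blocks. By Lemma~\ref{L: nonsingular}, $|\phi(a)|=\ell^{m-1}$ for all $a\in A$. In particular, $m\ge1$, so $\tau=\sigma\delta$ for some symbol $\delta$. Comparing factors of length $\ell^{m-1}$, we get
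\begin{equation}
\label{letters}
\phi\bigl(\text{the $i$th letter of }\gamma_\alpha(a)\bigr)=\gamma_\sigma\bigl(\text{the $i$th letter of }\gamma_\delta(a)\bigr)
\end{equation}
for all $a\in A$ and $1\le i\le\ell$.

The blocks $\gamma_{\mathtt0}([0,2])$ and $\gamma_{\mathtt0}([0,3])$ have the same first letter and different last letters. If $\alpha\ne\delta$, then~\eqref{letters} with $i=1$ (for $\alpha=\mathtt0$) or $i=\ell$ (for $\alpha=\mathtt1$) shows that $\gamma_\sigma$ identifies these last letters. This is impossible. So $\alpha=\delta$. Since every letter of $A$ occurs in a block, \eqref{letters} gives $\phi=\gamma_\sigma$ on $A$.
\end{proof}

\subsection{Repetitions}

\begin{lemma}
\label{L: repetitions}
If $a\in A$, $\mathbf b\ne1$ and $\mathbf b\mathbf c\mathbf b$ is a factor of $\gamma_\sigma(a)$, then $|\mathbf c|>|\mathbf b|$.
\end{lemma}

\begin{proof}
Call $\mathbf w\in A^\ast$ \textit{sparse} if any two distinct occurrences of a non-empty word $\mathbf b$ in $\mathbf w$ start at least $3(|\mathbf b|+1)$ positions apart. It suffices to show that $\gamma_\sigma(a)$ is sparse. Single letters are sparse, and so are mirror images of sparse words. Hence we need only prove that $\gamma_{\mathtt0}(\mathbf w)$ is sparse whenever $\mathbf w$ is.

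Consider two occurrences of $\mathbf b$ in $\gamma_{\mathtt0}(\mathbf w)$ that start $p>0$ positions apart. Two occurrences of a letter of column $j$ lie in different blocks. At least $r-j-1$ letters follow the first one in its block, and at least $j-2$ letters precede the second one in its block. So $p\ge r-2\ge18$, which settles the case $|\mathbf b|\le4$.

Let $|\mathbf b|\ge5$, and cut $\mathbf b$ wherever the column decreases. By~(B1), in both occurrences the cuts are exactly the block boundaries inside $\mathbf b$. At least one piece has length at least $3$, and only the first and last pieces can be shorter. By~(B2), the pieces of length at least $3$ determine a non-empty word $\mathbf b'$ that has two occurrences in $\mathbf w$ starting $p/\ell$ positions apart. Since $|\mathbf b|\le\ell|\mathbf b'|+4$, we have $p\ge3\ell(|\mathbf b'|+1)\ge3(|\mathbf b|+1)$.
\end{proof}

\subsection{Preservation of tameness}

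As in~\cite{Sapir-87}, the next proof starts by choosing columns in which no image of a letter begins or ends.

\begin{lemma}
\label{L: gamma is tame}
If $\mathbf w\in\mathfrak X^\ast$ is tame, then so are $\gamma_{\mathtt0}(\mathbf w)$ and $\gamma_{\mathtt1}(\mathbf w)$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to treat $\gamma_{\mathtt0}$. Let $|\con(\mathbf u)|\le n$, and fix an occurrence of $\phi(\mathbf u)$ in $\gamma_{\mathtt0}(\mathbf w)$. Split the columns into $2n+1$ groups of four consecutive columns. Some group $J$ contains the column of no first or last letter of any word $\phi(x)$, $x\in\con(\mathbf u)$. For $a\in A$, write
\[
\gamma_{\mathtt0}(a)=\mathbf p_a\mathbf c_a\mathbf s_a,
\]
where the three factors consist of the letters with columns below $J$, in $J$, and above $J$, respectively. We call $\mathbf c_a$ a \textit{core}. It has at least three letters, so it determines $a$ by~(B2).

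The cores are exactly the maximal factors of $\gamma_{\mathtt0}(\mathbf w)$ formed by letters with columns in $J$. By the choice of $J$, a core that meets an occurrence of $\phi(x)$ lies inside it. Define $\phi'(x)$ from $\phi(x)$ as follows: replace each core $\mathbf c_a$ with $a$, delete the letters of $A$ that are outside the cores, and keep the letters that are not in $A$. Then $\phi'(\mathbf u)$ is a factor of $\mathbf w$.

Take $\psi'$ and $\chi'$ satisfying~\eqref{tame} for $\mathbf u$ and $\phi'$. After renaming letters, we may assume that $Y:=\con(\psi'(\mathbf u))$ is disjoint from $A$. For $y\in Y$, define words $\mathbf d_y$ and $\rho(y)$ as follows.
\begin{itemize}
\item If $\chi'(y)=a\in A$, let $\mathbf d_y$ be $y$ followed by $|\mathbf c_a|-1$ distinct new letters, used for this $y$ only. Put $\rho(y):=\mathbf p_a\mathbf d_y\mathbf s_a$.
\item If $\chi'(y)\notin A$, put $\mathbf d_y:=y$ and $\rho(y):=y$.
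\end{itemize}

The letters of $\psi'(x)$ correspond, in order, to the cores of $\phi(x)$ and its letters outside $A$. Obtain $\psi(x)$ from $\phi(x)$ by replacing each of these with $\mathbf d_y$, where $y$ is the corresponding letter of $\psi'(x)$. Let $\chi$ fix $A$ and send $\mathbf d_y$, letter by letter, to the core or letter that it replaced. This is well defined, since that core or letter depends only on $\chi'(y)$. We have $\chi\psi=\phi$ on $\con(\mathbf u)$.

It remains to prove that $\psi(\mathbf u)$ is Zimin-like. The word $\phi(\mathbf u)$ can extend beyond $\gamma_{\mathtt0}(\phi'(\mathbf u))$ only by a suffix of some $\mathbf s_b$ on the left and a prefix of some $\mathbf p_c$ on the right. If $\phi'(\mathbf u)$ is empty, then $\phi(\mathbf u)$ is a factor of some $\mathbf s_b\mathbf p_c$. Take new letters $y'$ and $y''$, and put $\rho(y'):=y'\mathbf s_b$ and $\rho(y''):=\mathbf p_cy''$. Then $\psi(\mathbf u)$ is a factor of $\rho(\mathbf v)$, where $\mathbf v:=y'\psi'(\mathbf u)y''$.

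The word $\mathbf v$ is Zimin-like by Lemma~\ref{L: Zimin-like}(i). We obtain $\rho(\mathbf v)$ from $\mathbf v$ in three stages.
\begin{enumerate}
\item Run through the letters $e\in A$ with columns above $J$, in decreasing order of columns. Insert $e$ after every $y\in\con(\mathbf v)$ such that $e$ occurs in $\rho(y)$.
\item Run through the letters $e\in A$ with columns below $J$, in increasing order of columns. Insert $e$ before every $y\in\con(\mathbf v)$ such that $e$ occurs in $\rho(y)$.
\item For each $y\in Y$, insert the new letters of $\mathbf d_y$ after $y$, starting with the last one.
\end{enumerate}
Each inserted letter is absent from the word built so far. Hence $\rho(\mathbf v)$ is Zimin-like by Lemma~\ref{L: Zimin-like}(ii).
\end{proof}

\section{Words encoding configurations}
\label{Sec: configurations}

\subsection{Definition}

Fix the machine from Lemma~\ref{L: machine}, with set of states $Q$. Let $A_1,A_2,A_3$ be disjoint copies of $A$. Choose $L\ge9r^2$ with $(L-1)!\ge|Q|$. Choose a set
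\[
B=\{y_i\mid i\in\mathbb Z_L\}\supset A_1\cup A_2\cup A_3
\]
of $L$ letters such that, for each $i$, at most one of $y_{i-1},y_i,y_{i+1}$ lies in $A_1\cup A_2\cup A_3$. The other letters of $B$ are called \textit{markers}. Let $t_1,\dots,t_{L-1}$ be distinct letters outside $B$.

To the states $q\in Q$, assign pairwise distinct permutations $\pi_q$ of $\mathbb Z_L$ with $\pi_q(0)=0$. Put
\[
\mathbf e_i:=y_{i+1}\,y_i\,y_{i+1},\qquad
\mathbf f_q:=\mathbf e_{\pi_q(0)}\,t_1\,\mathbf e_{\pi_q(1)}\,t_2\cdots t_{L-1}\,\mathbf e_{\pi_q(L-1)}.
\]
For a triple of strings $\sigma=(\sigma_1,\sigma_2,\sigma_3)$, let $\gamma_\sigma$ act on $A_j$ as $\gamma_{\sigma_j}$ and fix all other letters. Then $\gamma_{\sigma\alpha}=\gamma_\sigma\gamma_\alpha$. We encode the configuration $(q,\sigma)$ by the word
\[
\mathbf w(q,\sigma):=\gamma_\sigma(\mathbf f_q).
\]

Patterns made of fragments $xyx$ have been studied in avoidability theory~\cite{Ochem-Rosenfeld-21}. To control substitutions, we use two-letter factors that occur only once. This device is common in the study of monoid varieties; see~\cite{Jackson-05} and~\cite[Section~6]{Gusev-25}.

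The \textit{cells} of $\mathbf w(q,\sigma)$ are the images of the individual occurrences of letters in $\mathbf f_q$. A word is \textit{pure} if it is a non-empty word over $A_1\cup A_2\cup A_3$.

\begin{lemma}
\label{L: repeated factors}
Every occurrence of a pure word in $\mathbf w(q,\sigma)$ lies inside one cell. Every non-empty word that occurs at least twice in $\mathbf w(q,\sigma)$ is either pure or a single marker.
\end{lemma}

\begin{proof}
Of any two adjacent cells, at least one is a marker or a letter $t_j$. This gives the first claim.

Each $t_j$ occurs once. A marker $y_k$ occurs three times: once in the middle of $\gamma_\sigma(\mathbf e_k)$, and at both ends of $\gamma_\sigma(\mathbf e_{k-1})$. The right neighbours of these occurrences are the first letter of $\gamma_\sigma(y_{k+1})$, the first letter of $\gamma_\sigma(y_{k-1})$, and some $t_j$ (or nothing). They are distinct, because at least one of $y_{k-1}$ and $y_{k+1}$ is a marker. The same holds for the left neighbours. So no two-letter factor containing a marker occurs twice, and the second claim follows.
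\end{proof}

\subsection{Tameness}

\begin{proposition}
\label{P: tame}
Every word $\mathbf w(q,\sigma)$ is tame.
\end{proposition}

\begin{proof}
By Lemma~\ref{L: gamma is tame}, applied to the alphabets $A_1,A_2,A_3$, it suffices to treat $\mathbf f_q$. Let $|\con(\mathbf u)|\le n$, and fix an occurrence of $\phi(\mathbf u)$ in $\mathbf f_q$. The cells of $\mathbf f_q$ are single letters. So, by Lemma~\ref{L: repeated factors}, $|\phi(x)|\le1$ for every letter $x$ that is repeated in $\mathbf u$. Since $L>n$, some $y_k$ is not the image of a repeated letter.

Obtain $\mathbf f'$ from $\mathbf f_q$ by replacing the middle letter of $\mathbf e_k$ with a new letter $y$. The replaced occurrence lies either outside $\phi(\mathbf u)$ or in the image of a letter that occurs once in $\mathbf u$. Making the same replacement in that image, if there is one, gives a substitution $\psi$ such that $\psi(\mathbf u)$ is a factor of $\mathbf f'$. Moreover, $\chi\psi=\phi$ on $\con(\mathbf u)$, where $\chi$ sends $y$ to $y_k$ and fixes the other letters. It remains to show that $\mathbf f'$ is Zimin-like.

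Put $v_i:=y_{k+1-i}$ for $1\le i\le L$, and $v_{L+1}:=y$. Then $\mathbf f'$ consists of the words $v_iv_{i+1}v_i$, $1\le i\le L$, in some order, separated by the letters $t_j$. Define words $\mathbf q_i$ by
\[
\mathbf q_1:=1,\qquad \widetilde{\mathbf q}_i\,\mathbf q_{i+1}=\mathbf z_{i-1}.
\]
This is possible because, by induction, $\mathbf q_i$ is a suffix of $\mathbf z_{i-1}$, so that $\widetilde{\mathbf q}_i$ is a prefix of $\mathbf z_{i-1}$. Put $\theta(v_i):=\mathbf q_ix_i\widetilde{\mathbf q}_i$. Since $\mathbf q_i$ involves only $x_1,\dots,x_{i-1}$, the substitution $\theta$ is free on $\{v_1,\dots,v_{L+1}\}$. Further,
\[
\theta(v_iv_{i+1}v_i)=\mathbf q_i\,x_i\,\mathbf z_{i-1}\,x_{i+1}\,\mathbf z_{i-1}\,x_i\,\widetilde{\mathbf q}_i
\]
is a factor of $\mathbf z_{i+1}$. By Lemma~\ref{L: Zimin-like}(i), $\mathbf f'$ is Zimin-like.
\end{proof}

\subsection{Rigidity}

\begin{proposition}
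\label{P: rigid}
Let $\phi(\mathbf f_p)$ be a factor of $\mathbf w(q,\sigma)$, and suppose that $\phi$ does not erase all letters of $B$. Then $p=q$ and $\phi=\gamma_\sigma$ on $\con(\mathbf f_p)$. In particular, $\phi(\mathbf f_p)=\mathbf w(q,\sigma)$.
\end{proposition}

\begin{proof}
Put $\mathbf w:=\mathbf w(q,\sigma)$, $\mathbf b_i:=\phi(y_i)$ and $\mathbf r_i:=\gamma_\sigma(y_i)$. For each $i$, the word $\mathbf b_{i+1}\mathbf b_i\mathbf b_{i+1}$ is a factor of $\mathbf w$. By Lemma~\ref{L: repeated factors}, each $\mathbf b_i$ is empty, pure or a marker.

The word $\mathbf w$ contains no square of a marker. By Lemmas~\ref{L: repeated factors} and~\ref{L: repetitions}, it contains no square of a pure word either. So $\mathbf b_{i+1}\ne1$ implies $\mathbf b_i\ne1$. Hence no $\mathbf b_i$ is empty, and for each $i$ one of three cases occurs.

\smallskip

\textbf{Case 1:} $\mathbf b_i$ is a marker $y_k$. In $\mathbf b_{i+1}\mathbf b_i\mathbf b_{i+1}$, it has two neighbours, and neither is a letter $t_j$. So it is the middle of $\gamma_\sigma(\mathbf e_k)$. If $y_{k+1}$ is a marker, then $\mathbf b_{i+1}=\mathbf r_{k+1}$. Otherwise, $\mathbf b_{i+1}$ is a pure suffix of $\mathbf r_{k+1}$.

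\smallskip

\textbf{Case 2:} $\mathbf b_i$ is pure and $\mathbf b_{i+1}$ is a marker. Then $\mathbf b_i$ is a whole cell with markers on both sides, so it is the middle cell of some $\gamma_\sigma(\mathbf e_k)$. Thus $\mathbf b_i=\mathbf r_k$ and $\mathbf b_{i+1}=\mathbf r_{k+1}$.

\smallskip

\textbf{Case 3:} $\mathbf b_i$ and $\mathbf b_{i+1}$ are pure. Then $\mathbf b_{i+1}\mathbf b_i\mathbf b_{i+1}$ lies in one cell. So both words are over the same alphabet $A_j$, and $|\mathbf b_{i+1}|<|\mathbf b_i|$ by Lemma~\ref{L: repetitions}.

\smallskip

The indices are cyclic, so Case~3 cannot occur for all $i$. Hence some $\mathbf b_i$ is a marker.

Suppose that a marker $\mathbf b_i=\mathbf r_k$ is followed by pure words $\mathbf b_{i+1},\dots,\mathbf b_{i+m}$, where $m\ge1$, and then by a marker. By Cases~1--3, these pure words are over one alphabet $A_j$ and their lengths strictly decrease. The first of them is a suffix of $\mathbf r_{k+1}$, and the last is a whole cell. All cells over $A_j$ have the same length. Therefore $m=1$ and $\mathbf b_{i+1}=\mathbf r_{k+1}$. The words $\mathbf r_0,\dots,\mathbf r_{L-1}$ are distinct, so Case~2 gives $\mathbf b_{i+2}=\mathbf r_{k+2}$.

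Passing in this way from each marker to the next one, we find $s\in\mathbb Z_L$ such that $\mathbf b_i=\mathbf r_{i+s}$ for all $i$. Thus $\phi(\mathbf e_i)=\gamma_\sigma(\mathbf e_{i+s})$. By Lemma~\ref{L: repeated factors}, each of these $L$ words occurs exactly once in $\mathbf w$. Comparing their order in $\phi(\mathbf f_p)$ and in $\mathbf w$, we get $\pi_p(j)+s=\pi_q(j)$ for all $j$. Taking $j=0$ gives $s=0$, and so $p=q$. Finally, $\phi(t_j)=t_j$, because both are the factor of $\mathbf w$ between the same two of these words.
\end{proof}

\subsection{The identities}

Let $\Sigma$ consist of the identities
\[
\mathbf w(p,\alpha)\approx\mathbf w(q,\beta),
\]
one for each instruction $(p,\alpha)\to(q,\beta)$ of the machine.

\begin{proposition}
\label{P: classes}
Let $\mathbf V$ be as in Theorem~\textup{\ref{T: uniform}}, and let $c$ be a configuration. The $\mathbf V\Sigma$-class of $\mathbf w(c)$ consists of the words $\mathbf w(c')$, where $c'$ runs over the component of $c$.
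\end{proposition}

\begin{proof}
The non-erasing substitution $\gamma_\sigma$ turns $\mathbf w(p,\alpha)\approx\mathbf w(q,\beta)$ into the identity $\mathbf w(p,\sigma\alpha)\approx\mathbf w(q,\sigma\beta)$. So all the words $\mathbf w(c')$ lie in the class of $\mathbf w(c)$.

For the converse, we use Proposition~\ref{P: deduction}. By Proposition~\ref{P: tame} and Lemma~\ref{L: tame is isoterm}, the identities of $\mathbf V$ change no word $\mathbf w(c')$. Consider a $\Sigma$-step applied to $\mathbf w(c')$, where $c'=(p',\tau)$. It replaces a factor $\phi\gamma_\alpha(\mathbf f_p)$ with $\phi\gamma_\beta(\mathbf f_q)$, where $(p,\alpha)\to(q,\beta)$ or $(q,\beta)\to(p,\alpha)$ is an instruction.

Suppose that $\phi\gamma_\alpha$ erases all letters of $B$. By Lemma~\ref{L: nonsingular}, every letter of $B$ occurs in $\gamma_\alpha(y)$ for some $y\in B$. Hence $\phi$ erases all letters of $B$. Both factors then equal $\phi(t_1\cdots t_{L-1})$, and the step changes nothing.

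Otherwise, Proposition~\ref{P: rigid} applies to $\phi\gamma_\alpha$. It shows that $p'=p$, that $\phi\gamma_\alpha=\gamma_\tau$ on $\con(\mathbf f_p)$, and that the replaced factor is the whole word. Apply Lemma~\ref{L: pop} to each $A_j$. We get a triple $\sigma$ such that $\tau=\sigma\alpha$ and $\phi=\gamma_\sigma$ on $\con(\mathbf f_p)=\con(\mathbf f_q)$. So the step turns $\mathbf w(p,\sigma\alpha)$ into $\mathbf w(q,\sigma\beta)$, and these two configurations lie in one component.
\end{proof}

\section{Proofs of the main results}
\label{Sec: proof}

\begin{proof}[Proof of Theorem~\ref{T: uniform}]
Take $\Sigma$ from Section~\ref{Sec: configurations} and use the notation of Lemma~\ref{L: machine}. The identity
\[
\varepsilon_k:\enskip\mathbf w(c_k)\approx\mathbf w(c_+)
\]
is computable from $k$, and its letters lie in the fixed finite set $B\cup\{t_1,\dots,t_{L-1}\}$.

If $k\in K_+$, then $\mathbf V\Sigma$ satisfies $\varepsilon_k$ by Proposition~\ref{P: classes}. Let $k\in K_-$. By the same proposition,the $\mathbf V\Sigma$-class of $\mathbf w(c_k)$ is finite. This class does not contain $\mathbf w(c_+)$, since configurations with different states have different codes by Proposition~\ref{P: rigid}. By Lemma~\ref{L: Rees}, $\varepsilon_k$ fails in a finite member of $\mathbf V\Sigma$.

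Thus the set of all $k$ such that $\mathbf K$ satisfies $\varepsilon_k$ contains $K_+$ and is disjoint from $K_-$. Hence it is not recursive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: main}]
\textbf{Necessity of (b).} If~(b) fails, then Theorem~\ref{T: uniform} applies to $\mathbf V$ for some $n$. The finitely based subvariety $\mathbf V\Sigma$ shows that both~(a) and~(c) fail.

Next, (e) implies~(d) by the usual argument of McKinsey. To decide whether a finitely based subvariety satisfies an identity, search in parallel for a deduction and for a finite counterexample. Finally, (d) implies~(c), because $\mathbf V\Sigma'$ satisfies an identity $\varepsilon$ if and only if $\mathbf V\Sigma'=\mathbf V(\Sigma'\cup\{\varepsilon\})$. So each of~(a), (c), (d) and~(e) implies~(b).

\smallskip

\textbf{Sufficiency of (b).} Assume~(b), and let $\mathbf W$ be a subvariety of $\mathbf V$.

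\smallskip

\textbf{Case 1:} $\mathbf W$ is non-periodic. Its identities are balanced, so all $\mathbf W$-classes are finite. By Lemma~\ref{L: Rees}, $\mathbf W$ is generated by $\mathbf W_\fin$. If $\mathbf W$ is finitely based, then the parallel search decides the identity problem for $\mathbf W_\fin$.

\smallskip

\textbf{Case 2:} $\mathbf W$ is periodic. If $\mathbf W$ is finitely based, apply Proposition~\ref{P: Sapir}(iii) to $\mathbf W_\sem$. A $k$-generated monoid is a $(k+1)$-generated semigroup. So in both the semigroup and the monoid case, the finite $k$-generated members of $\mathbf W$ can be listed effectively. An identity in $k$ letters holds in $\mathbf W_\fin$ if and only if it holds in all of them. Together with Case~1, this proves~(a).

Now suppose that $\mathbf V$ is non-periodic or all its groups are locally finite. Proposition~\ref{P: Sapir}(ii), applied to $\mathbf V_\sem$, shows that $\mathbf W$ is locally finite, whether or not it is finitely based. Hence $\mathbf W$ is generated by $\mathbf W_\fin$. Together with Case~1, this proves~(e), and therefore also~(d) and~(c).
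\end{proof}

\begin{proof}[Proof of Corollary~\ref{C: INFB}]
By~\cite[Proposition~7]{Sapir-87}, all Zimin words are isoterms for an inherently non-finitely based finite semigroup. They are then isoterms for every variety containing it, and Theorem~\ref{T: uniform} applies. Any other finite semigroup lies in a locally finite finitely based variety. All subvarieties of that variety are generated by their finite members, so the finitely based ones have decidable identity problem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C: Lyapin}]
Take $n=2$, and let $\mathbf V$ be the variety of all semigroups. Let $\Gamma_k$ consist of the inequalities $\mathbf u\le\mathbf v$ and $\mathbf v\le\mathbf u$ for all $\mathbf u\approx\mathbf v$ in $\Sigma$, together with $\mathbf w(c_+)\le\mathbf w(c_k)$. If $k\in K_+$, then $\varepsilon_k$ follows from $\Sigma$, so $\Gamma_k$ is equivalent to $\Sigma$.

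Let $k\in K_-$. For non-empty words, write $\mathbf a\preceq\mathbf b$ if $\mathbf b$ arises from $\mathbf a$ by finitely many replacements of a factor $\phi(\mathbf u)$ with $\phi(\mathbf v)$, where $\mathbf u\le\mathbf v$ is in $\Gamma_k$ and $\phi$ is non-erasing. This quasi-order is compatible with multiplication. The associated ordered semigroup $S$ satisfies $\Gamma_k$.

By Lemma~\ref{L: machine}(ii) and Propositions~\ref{P: classes} and~\ref{P: rigid}, no word in the $\mathbf V\Sigma$-class of $\mathbf w(c_k)$ contains a non-erasing image of $\mathbf w(c_+)$. So this class is closed under the replacements, and $\mathbf w(c_k)\npreceq\mathbf w(c_+)$. Reversing the order of $S$ therefore gives an ordered semigroup that has the same identities as $S$ but violates $\Gamma_k$. Hence $\Gamma_k$ is not equivalent to a system of identities.

An algorithm for the problem would thus separate $K_+$ from $K_-$, which is impossible.
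\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR-92}
D.~Albert, R.~Baldinger, J.~Rhodes, Undecidability of the identity problem for finite semigroups, J. Symbolic Logic \textbf{57} (1992), 179--192.

\bibitem{Almeida-94}
J.~Almeida, Finite Semigroups and Universal Algebra, World Scientific, Singapore, 1994.

\bibitem{BEM-79}
D.R.~Bean, A.~Ehrenfeucht, G.F.~McNulty, Avoidable patterns in strings of symbols, Pacific J. Math. \textbf{85} (1979), 261--294.

\bibitem{Lyapin-notebook}
S.~Bershadsky, S.~Kublanovsky, G.~Mashevitzky (eds.), The Lyapin's notebook: a collection of unsolved problems in semigroup theory, arXiv:2604.04763.

\bibitem{Gurevich-66}
Yu.Sh.~Gurevich, The word problem for certain classes of semigroups, Algebra i Logika \textbf{5} (1966), no.~5, 25--35.

\bibitem{Gusev-25}
S.V.~Gusev, Varieties of aperiodic monoids with commuting idempotents whose subvariety lattice is distributive, Semigroup Forum \textbf{111} (2025), 653--749.

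\bibitem{Jackson-05}
M.~Jackson, Finiteness properties of varieties and the restriction to finite algebras, Semigroup Forum \textbf{70} (2005), 159--187.

\bibitem{Kharlampovich-Sapir-95}
O.G.~Kharlampovich, M.V.~Sapir, Algorithmic problems in varieties, Internat. J. Algebra Comput. \textbf{5} (1995), 379--602.

\bibitem{Minsky-61}
M.L.~Minsky, Recursive unsolvability of Post's problem of ``tag'' and other topics in theory of Turing machines, Ann. of Math. \textbf{74} (1961), 437--455.

\bibitem{Murskii-68}
V.L.~Murski\u{\i}, Examples of varieties of semigroups, Mat. Zametki \textbf{3} (1968), 663--670.

\bibitem{Ochem-Rosenfeld-21}
P.~Ochem, M.~Rosenfeld, Avoidability of palindrome patterns, Electron. J. Combin. \textbf{28} (2021), Paper~1.4.

\bibitem{Perkins-69}
P.~Perkins, Bases for equational theories of semigroups, J. Algebra \textbf{11} (1969), 298--314.

\bibitem{Popov-01}
V.Yu.~Popov, Equational theories for classes of finite semigroups, Algebra and Logic \textbf{40} (2001), 55--66.

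\bibitem{Sapir-87}
M.V.~Sapir, Problems of Burnside type and the finite basis property in varieties of semigroups, Math. USSR-Izv. \textbf{30} (1988), 295--314.

\bibitem{Sapir-91}
M.V.~Sapir, The restricted Burnside problem for varieties of semigroups, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{55} (1991), 670--679.

\bibitem{Sapir-15}
M.V.~Sapir, Minsky machines and algorithmic problems, arXiv:1504.07736.

\bibitem{OSapir-21}
O.B.~Sapir, Limit varieties of $J$-trivial monoids, Semigroup Forum \textbf{103} (2021), 236--260.

\bibitem{Zimin-82}
A.I.~Zimin, Blocking sets of terms, Mat. Sb. \textbf{119} (1982), 363--375.

\end{thebibliography}

\end{document}
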